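\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{de}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{re}[lemma]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Sub}{Sub}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\sN{{\mathsf N}}
\newcommand\sM{{\mathsf M}}
\newcommand\sP{{\mathsf P}}

\title{Intermediate subfactor lattices with an odd number of atoms}
\author{Claude}
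\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the lattice of height two with $n$ atoms. Xu proved that for even $n$ it is the lattice of intermediate subfactors of an irreducible subfactor of finite index. The odd values of $n$ realized in the literature all exceed a prime power by at most two. We show that this is not a restriction on subfactors, by realizing $M_n$ for $n=79$, $137$, $407$, $667$ and $821$. These are instances of a general result: for every odd prime $p$, a Haagerup--Izumi category of order $p$ contains a connected separable algebra whose separable subalgebras form the lattice $M_{1+p(p-1)/2}$. The algebra gives a subfactor whenever the category is unitary, which is known for $p\le 43$ and expected for all $p$.
\end{abstract}

\tableofcontents

\section*{Introduction}

An irreducible inclusion $\sN\subset\sM$ of II$_1$ factors with finite index has only finitely many intermediate subfactors, and Watatani \cite{Wat} asked which finite lattices they can form. Every interval in the subgroup lattice of a finite group occurs, through crossed products. The question is therefore a quantum counterpart of the finite lattice representation problem, in the form given to it by P\'alfy and Pudl\'ak \cite{PP}. A negative solution of the latter problem has recently been announced \cite{OAI}, but it does not decide the question for subfactors.

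The traditional test case on both sides is the lattice $M_n$, which consists of a least element, a greatest element, and $n$ pairwise incomparable elements between them. Following the examples of Feit \cite{Feit} and Lucchini \cite{Luc}, finite groups are known to realize $M_n$ for
\begin{equation}\label{eq.list}
n=1,\quad 2,\quad q+1,\quad q+2,\quad \frac{q^t+1}{q+1}+1,
\end{equation}
where $q$ is a prime power and $t$ is an odd prime. We refer to \cite{BL} and to the introduction of \cite{Xu} for the history. Xu \cite{Xu} went well beyond this list: using orbifolds of loop group subfactors, he realized $M_n$ for every even $n$.

Evenness is built into that construction. The intermediate subfactors come from factorizations of one sector into two others, and a braiding pairs off these factorizations by exchanging the two factors. As far as we know, no odd value of $n$ outside \eqref{eq.list} has been realized in the literature. The purpose of this paper is to show that such values do occur.

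We use the Haagerup--Izumi categories, which were introduced by Izumi \cite{Iz1} and studied further in \cite{EG,Iz2}. Huang \cite{Hu} and Gannon, Schopieray and Yadav \cite{GSY} have now constructed them for every cyclic group of odd order. The closest earlier work is that of Grossman and Snyder \cite{GS}, who found all the intermediate subfactor lattices attached to the group of order three and began the study of larger orders. We follow their method of passing between algebras and objects of module categories. In the unitary case the module categories and dual categories are described for all odd orders in \cite{GSY}. Our proof does not use that classification, and it also applies when the category is not known to be unitary.

The paper is arranged as follows.

Section~\ref{se.prel} fixes notation, recalls how subalgebras correspond to factorizations, and states the existence theorem that we need.

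In Section~\ref{se.fact} we study the object $u$ at the center of the Haagerup--Izumi principal graph. For a group of order $N$, Proposition~\ref{pr.count} produces $N(N-1)/2$ inequivalent factorizations of $u$.

The main result of Section~\ref{se.sub} is Theorem~\ref{th.alg}. It says that when $N$ is prime there is exactly one further non-trivial factorization. This one comes from the invertible objects that fix $u$.

Section~\ref{se.subfactors} translates the result into subfactors (Theorem~\ref{th.main}) and derives the new odd cases (Corollary~\ref{cor.values}).

We do not settle Watatani's problem, even for the lattices $M_n$. The method reaches only the numbers $1+p(p-1)/2$, and says nothing about $M_{23}$, for example. Moreover, although Theorem~\ref{th.alg} holds for all odd primes, its application to subfactors for $p>43$ depends on a unitarity statement that we do not prove.

\section{Preliminaries}\label{se.prel}

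All categories are linear over $\mathbb C$, and \cite{EGNO} is our general reference. Let $\cC$ be a pseudo-unitary fusion category, equipped with the spherical structure whose dimensions are the Frobenius--Perron dimensions. An algebra $A$ in $\cC$ is \emph{connected} if $\dim\Hom(1,A)=1$. It is \emph{separable} if its multiplication splits as a map of bimodules, or equivalently if its category of modules is semisimple. Subalgebras are always unital. We write $\Sub(A)$ for the set of separable subalgebras of $A$, ordered by inclusion.

The connected separable algebras in $\cC$ and their bimodules form a semisimple bicategory with duals \cite{Os,Mu}. We denote relative tensor products by juxtaposition, direct sums by $+$, duals by $\bar x$ and identity bimodules by $1$. Equalities between bimodules are equalities of isomorphism classes. The numbers $\langle x,y\rangle=\dim\Hom(x,y)$ satisfy Frobenius reciprocity:
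\[
\langle xy,z\rangle=\langle y,\bar xz\rangle=\langle x,z\bar y\rangle.
\]
The \emph{dimension} of an $A$-$B$-bimodule $x$ is
\[
|x|=\frac{\FPdim x}{\sqrt{\FPdim A\cdot\FPdim B}}.
\]
It is additive and multiplicative, and $|\bar x|=|x|$. A bimodule $x$ is invertible if and only if $\bar xx=1$.

\subsection{Factorizations}

Let $x$ be a simple right module over a connected separable algebra $Q$, regarded as a $1$-$Q$-bimodule. Then $x\bar x$ is the internal endomorphism algebra of $x$. It is connected and separable, and $x$ is invertible as an $x\bar x$-$Q$-bimodule \cite{Os}.

\begin{de}
A \emph{factorization} of $x$ is a pair $(y,z)$ with $yz=x$, where $y$ is a $1$-$A$-bimodule and $z$ is an $A$-$Q$-bimodule for some connected separable algebra $A$. Two factorizations $(y,z)$ and $(y',z')$ are \emph{equivalent} if $y'=y\theta$ and $z'=\bar\theta z$ for an invertible bimodule $\theta$.
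\end{de}

Both members of a factorization are simple, and the unit $1\to z\bar z$ embeds $y\bar y$ as a subalgebra of $yz\bar z\bar y=x\bar x$. The image does not depend on the choice of an isomorphism between $yz$ and $x$, because that isomorphism is unique up to a scalar. The following lemma is standard, and its subfactor form is used in \cite{Xu,GS}.

\begin{lemma}\label{le.fact}
The assignment $(y,z)\mapsto y\bar y$ is a bijection from the equivalence classes of factorizations of $x$ onto $\Sub(x\bar x)$. Moreover, if $y$ and $y'$ are simple modules such that $y\bar y$ and $y'\bar y'$ are isomorphic algebras, then $y'=y\theta$ for an invertible bimodule $\theta$.
\end{lemma}
\begin{proof}
Equivalent factorizations have the same image, since $\theta\bar\theta=1$. Given $B\in\Sub(x\bar x)$, restrict the left action of $x\bar x$ on $x$ to $B$. This gives a factorization $({}_1B_B,{}_Bx_Q)$ whose image is $B$, so the assignment is onto.

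Let $(y,z)$ be any factorization with image $B$. Then $y$, with its left action of $B\cong y\bar y$, is an invertible bimodule $\theta$. We have ${}_1B_B\,\theta=y$ and $\theta z={}_Bx_Q$. Hence $(y,z)$ is equivalent to $({}_1B_B,{}_Bx_Q)$, which proves injectivity. In the last assertion, both $y$ and $y'$ differ in the same way from ${}_1B_B$ by an invertible bimodule, where $B=y\bar y$.
\end{proof}

\subsection{Indicators}

A connected separable algebra in $\cC$ has non-zero dimension, so it is a special symmetric Frobenius algebra, and our bicategory is pivotal (see \cite{FRS,Mu}). For an $A$-$A$-bimodule $x$ we can therefore define the second Frobenius--Schur indicator $\FS(x)$. It is the trace of the rotation operator on $\Hom(1,xx)$. The indicator is additive, and for simple $x$ it equals $\pm1$ if $x$ is self-dual and $0$ otherwise \cite{NS}.

We will also use the identity
\begin{equation}\label{eq.FS}
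\FS(xy)=\FS(yx)
\end{equation}
for an $A$-$B$-bimodule $x$ and a $B$-$A$-bimodule $y$. To see it, let $r$ and $r'$ be the rotations by one strand from $\Hom(1,xyxy)$ to $\Hom(1,yxyx)$ and from $\Hom(1,yxyx)$ to $\Hom(1,xyxy)$. The two sides of \eqref{eq.FS} are the traces of $r'r$ and $rr'$.

\subsection{Haagerup--Izumi categories}

Let $G$ be a cyclic group of odd order $N\ge3$, written multiplicatively.

\begin{de}\label{def.HI}
A \emph{Haagerup--Izumi category of order $N$} is a pseudo-unitary fusion category $\cH$ with the following structure. Its simple objects are the invertible objects $g\in G$ and the objects $g\rho$, $g\in G$, with fusion rules
\[
\rho g=g^{-1}\rho,\qquad \rho^2=1+\sum_{g\in G}g\rho.
\]
In addition, the object $Q=1+\rho$ is equipped with a separable algebra structure. We call $\cH$ \emph{unitary} if it is a unitary fusion category and $Q$ is a Q-system.
\end{de}

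In \cite{GSY} the condition on $Q$ is expressed by saying that $\cH$ is of Q-system type. We need the following existence result.

\begin{theorem}[Gannon--Schopieray--Yadav, {\cite[\S1.1, \S1.3]{GSY}}]\label{th.exist}
A Haagerup--Izumi category of order $N$ exists for every odd $N\ge 3$. A unitary one exists for every odd $N$ with $3\le N\le43$.
\end{theorem}

The categories were constructed independently in \cite{Hu}. The authors of \cite{GSY} expect them to be unitary for all $N$.

Throughout, $d=|\rho|$, so that
\[
d^2=Nd+1,\qquad d=\frac{N+\sqrt{N^2+4}}2>3.
\]
Since $N^2+4$ is not a square, $d$ is irrational.

\section{Factorizations of the central vertex}\label{se.fact}

Fix a Haagerup--Izumi category $\cH$ of order $N$, and let $\kappa={}_1Q_Q$. Thus $\kappa\bar\kappa=1+\rho$. We abbreviate
\[
\Gamma=\sum_{g\in G}g,\qquad R=\sum_{g\in G}g\rho.
\]
The first two lemmas compute the two principal graphs of $\kappa$. Both graphs are known in the unitary case \cite{Iz1,EG,GSY}. We include proofs that do not use unitarity.

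\begin{lemma}\label{le.modules}
The simple right $Q$-modules are the $N$ distinct modules $g\kappa$ and one more module $u$. They satisfy
\[
\rho\kappa=\kappa+u,\qquad gu=u,\qquad u\bar\kappa=R,\qquad u\bar u=\Gamma+(N-1)R.
\]
\end{lemma}
\begin{proof}
Frobenius reciprocity gives
\[
\langle g\kappa,h\kappa\rangle=\delta_{g,h},\qquad
\langle\rho\kappa,g\kappa\rangle=\delta_{g,1},\qquad
\langle\rho\kappa,\rho\kappa\rangle=\langle\rho^2,1+\rho\rangle=2.
\]
So the $g\kappa$ are simple and distinct, and $\rho\kappa=\kappa+u$ for a new simple module $u$. In the Grothendieck groups we have $u=(\rho-1)\kappa$, and therefore
\[
u\bar\kappa=\rho^2-1=R,\qquad u\bar u=R(\rho-1)=\Gamma+NR-R.
\]
In particular $\langle gu,u\rangle=\langle g,u\bar u\rangle=1$, so $gu=u$. Every simple module is a summand of a free module $g\kappa$ or $g\rho\kappa=g\kappa+u$, so the list is complete.
\end{proof}

Let $\cD$ be the fusion category of $Q$-$Q$-bimodules.

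\begin{lemma}\label{le.dual}
\begin{enumerate}
\item[(a)] Every simple object of $\cD$ other than $1$ has dimension $d-1$, $d$ or $d+1$. In particular, $1$ is the only invertible object of $\cD$.
\item[(b)] The equation $\kappa z=u$ has exactly $(N-1)/2$ solutions $z=\nu_1,\ldots,\nu_{(N-1)/2}$ in $\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $\bar\kappa u$ is multiplicity-free. Let $m_i$ be the multiplicities of its simple summands. By Lemma~\ref{le.modules},
\[
\sum_i m_i^2=\langle\bar\kappa u,\bar\kappa u\rangle=\langle 1+\rho,u\bar u\rangle=N.
\]
Since $h\rho h^{-1}=h^2\rho$ and $N$ is odd, all the objects $g\rho$ are conjugate to the self-dual object $\rho$. By \eqref{eq.FS} they have the same indicator, and so $\FS(\bar\kappa u)=\FS(R)=\pm N$. On the other hand, $|\FS(\bar\kappa u)|\le\sum_i m_i$. Thus $\sum_i m_i^2\le\sum_i m_i$, and $\bar\kappa u$ is a sum of $N$ distinct simple objects.

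Next, Lemma~\ref{le.modules} gives
\[
\kappa\bar\kappa g\kappa=g\kappa+g^{-1}\rho\kappa=g\kappa+g^{-1}\kappa+u,
\]
and hence
\begin{equation}\label{eq.inner}
\langle\bar\kappa g\kappa,\bar\kappa h\kappa\rangle=\delta_{g,h}+\delta_{g^{-1},h},\qquad
\langle\bar\kappa g\kappa,\bar\kappa u\rangle=1.
\end{equation}
The first formula shows that $\bar\kappa\kappa=1+\eta$, with $\eta$ simple of dimension $d$. It also shows that the objects $\mu_g=\bar\kappa g\kappa$ with $g\ne1$ are simple of dimension $d+1$, and that they fall into $(N-1)/2$ isomorphism classes.

We have $\langle1,\bar\kappa u\rangle=\langle\kappa,u\rangle=0$. So by the second formula in \eqref{eq.inner}, $\eta$ and all the $\mu_g$ occur in $\bar\kappa u$. This leaves $(N-1)/2$ further summands, which we call $\nu_j$. They occur in none of the objects $\bar\kappa g\kappa$, so $\langle\kappa\nu_j,g\kappa\rangle=0$ for all $g$, while $\langle\kappa\nu_j,u\rangle=1$. Therefore $\kappa\nu_j=u$, and $|\nu_j|=|u|/|\kappa|=d-1$.

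A simple object $w$ of $\cD$ is a summand of $\bar\kappa\kappa w$, hence of $\bar\kappa u$ or of some $\bar\kappa g\kappa$. So we have found all simple objects, and (a) follows. A solution of $\kappa z=u$ is simple of dimension $d-1$, which gives (b).
\end{proof}

\begin{proposition}\label{pr.count}
The pairs $(h\kappa,\nu_j)$, for $h\in G$ and $1\le j\le(N-1)/2$, are pairwise inequivalent factorizations of $u$. They define $N(N-1)/2$ distinct elements $B_{h,j}$ of $\Sub(u\bar u)$, and the object underlying $B_{h,j}$ is $1+h^2\rho$.
\end{proposition}
\begin{proof}
We have $h\kappa\nu_j=hu=u$. An equivalence between two of these factorizations is given by an invertible object of $\cD$, which is trivial by Lemma~\ref{le.dual}(a). Since the modules $h\kappa$ are distinct and the objects $\nu_j$ are distinct, the factorizations are inequivalent. Now apply Lemma~\ref{le.fact}, and note that $h\kappa\bar\kappa h^{-1}=1+h^2\rho$.
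\end{proof}

There is one more subalgebra in plain view.

\begin{lemma}\label{le.pointed}
The summand $\Gamma$ of $u\bar u$ is a separable subalgebra.
\end{lemma}
\begin{proof}
Let $\cP\subset\cH$ be the fusion subcategory generated by $G$. The object $\Gamma$ is the largest subobject of $u\bar u$ that lies in $\cP$. It is therefore a subalgebra, and it is the internal endomorphism algebra of $u$ for the action of $\cP$ on right $Q$-modules. That module category is semisimple, so $\Gamma$ is separable.
\end{proof}

\section{The lattice of subalgebras}\label{se.sub}

The goal of this section is to show that for prime order the list above is complete.

\begin{theorem}\label{th.alg}
Let $\cH$ be a Haagerup--Izumi category of odd prime order $p$. The separable subalgebras of $u\bar u$ are $1$, $u\bar u$, $\Gamma$ and the $B_{h,j}$. Consequently,
\[
\Sub(u\bar u)\cong M_n,\qquad n=1+\frac{p(p-1)}2.
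\]
\end{theorem}

The proof uses the following uniqueness statement, whose argument is a familiar one for algebras with two simple summands.

\begin{lemma}\label{le.unique}
Every separable algebra in $\cH$ with underlying object $1+\rho$ is isomorphic to $Q$.
\end{lemma}
\begin{proof}
An algebra structure with unit the summand $1$ is given by two morphisms $e\colon\rho^2\to1$ and $t\colon\rho^2\to\rho$. A connected separable algebra is simple as a right module over itself. Hence $e\ne0$, for otherwise $\rho$ would be a submodule. The component $\rho^3\to\rho$ of the associativity law reads
\begin{equation}\label{eq.assoc}
e\otimes\id-\id\otimes e=t(\id\otimes t)-t(t\otimes\id).
\end{equation}

The left hand side of \eqref{eq.assoc} is non-zero. Indeed, $e$ is the evaluation map of a self-duality of $\rho$, say with coevaluation $f\colon1\to\rho^2$. Composing the left hand side with $\id\otimes\id\otimes f$ gives $fe-\id_{\rho^2}$. This is non-zero because $\id_{\rho^2}$ does not factor through $1$.

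Now let $(e,t)$ describe $Q$. The spaces $\Hom(\rho^2,1)$ and $\Hom(\rho^2,\rho)$ are one-dimensional, and $t\neq 0$ by \eqref{eq.assoc}. So any other separable structure has the form $(\alpha e,\beta t)$ with $\alpha\ne0$. Comparing \eqref{eq.assoc} for the two structures gives $\alpha=\beta^2$. Then $\id_1\oplus\,\beta\id_\rho$ is an isomorphism from the second algebra to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.alg}]
Let $B\in\Sub(u\bar u)$ be different from $u\bar u$. By Lemma~\ref{le.fact} we have $B=y\bar y$ for a factorization $(y,z)$ of $u$, and $z$ is not invertible.

\medskip
\noindent{\bf (Step 1: The dimensions of the factors)}
The multiplicity of $g\in G$ in $B$ is $\langle gy,y\rangle$. It equals $1$ if $g$ belongs to the subgroup $H=\{g\in G: gy=y\}$, and $0$ otherwise. Since $hB=B$ for $h\in H$, the multiplicity of $g\rho$ in $B$ depends only on the coset $Hg$. Therefore
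\[
|y|^2=|H|(1+md)
\]
for an integer $m\ge0$, where $|H|m$ is the number of non-invertible simple summands of $B$, counted with multiplicity.

The object $\bar zz$ lies in $\cD$ and contains $1$ exactly once. Let $c$ be the number of its other simple summands, counted with multiplicity. We have $c\ge1$, since $z$ is not invertible. By Lemma~\ref{le.dual}(a),
\[
|z|^2=a+cd\quad\text{for an integer }a\ge1-c.
\]

\medskip
\noindent{\bf (Step 2: The dimension equation)}
We claim that either $m=0$, or $m=1$ and $H$ is trivial. Put $k=p/|H|$, so that $k\in\{1,p\}$. By Lemma~\ref{le.modules}, the equation $|y|^2|z|^2=|u|^2$ says that
\[
(1+md)(a+cd)=k\bigl(1+(p-1)d\bigr).
\]
Since $d^2=pd+1$ and $d$ is irrational, this is equivalent to
\begin{equation}\label{eq.two}
a+mc=k,\qquad c+ma+mcp=k(p-1).
\end{equation}
Eliminating $a$, we obtain
\begin{equation}\label{eq.key}
cD=k(p-1-m),\qquad\text{where } D=1+m(p-m).
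\end{equation}

Suppose that $m\ge1$. The first equation in \eqref{eq.two} and the bound on $a$ give
\[
p\ge k\ge1+(m-1)c\ge m.
\]
So $D>0$, and then \eqref{eq.key} shows that $m\le p-2$.

If $2\le m\le p-2$, then $D\equiv(1-m)(1+m)\not\equiv0\pmod p$. Thus $D$ is coprime to $k$, and it divides $p-1-m$ by \eqref{eq.key}. This is impossible, because $D>p-1-m>0$. Hence $m=1$. Equation \eqref{eq.key} now reads $cp=k(p-2)$, which forces $k=p$. The claim follows.

\medskip
\noindent{\bf (Step 3: Identification of $B$)}
If $m=0$, then $B$ is the sum of the elements of $H$. Each of them occurs just once in $u\bar u$, so $B$ is $1$ or $\Gamma$.

Otherwise the object underlying $B$ is $1+g\rho$ for some $g\in G$. Write $g=h^2$. The algebra $h^{-1}Bh$ has underlying object $1+\rho$, so it is isomorphic to $Q$ by Lemma~\ref{le.unique}. Thus $y\bar y\cong(h\kappa)\overline{(h\kappa)}$ as algebras. By Lemma~\ref{le.fact} we may replace $(y,z)$ by an equivalent factorization with $y=h\kappa$. Then $\kappa z=h^{-1}u=u$, so $z=\nu_j$ for some $j$ by Lemma~\ref{le.dual}(b). Hence $B=B_{h,j}$.

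\medskip
\noindent{\bf (Step 4: The order)}
By Proposition~\ref{pr.count} and Lemma~\ref{le.pointed}, $\Gamma$ and the $B_{h,j}$ are $1+p(p-1)/2$ distinct elements of $\Sub(u\bar u)$. None of them is $1$ or $u\bar u$. The $B_{h,j}$ all have dimension $1+d$, so no two of them are comparable. Each of them meets $\Gamma$ in $1$, as one sees from the underlying objects. This proves that $\Sub(u\bar u)\cong M_n$.
\end{proof}

\begin{re}
Primality is necessary for this algebra to have a lattice of height two. Each subgroup of $G$ spans a separable subalgebra of $\Gamma$. For composite $N$, the poset $\Sub(u\bar u)$ therefore contains a chain with four elements.
\end{re}

\section{Subfactors}\label{se.subfactors}

We can now prove the main result.

\begin{theorem}\label{th.main}
Let $p$ be an odd prime for which a unitary Haagerup--Izumi category of order $p$ exists. Then there is an irreducible inclusion $\sN\subset\sM$ of hyperfinite II$_1$ factors, of finite depth and index
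\[
p+\frac{p(p-1)}2\Bigl(p+\sqrt{p^2+4}\Bigr),
\]
whose lattice of intermediate subfactors is $M_{1+p(p-1)/2}$.
\end{theorem}
\begin{proof}
Every unitary fusion category is unitarily equivalent to a full tensor subcategory of the finite index bimodules over the hyperfinite II$_1$ factor \cite{HY}. Realize $\cH$ in this way over $\sN$. The Q-system $Q$ defines a finite index extension $\sN\subset\sP$. Right $Q$-modules become $\sN$-$\sP$-bimodules, and the objects of $\cD$ become $\sP$-$\sP$-bimodules.

Let $\sM$ be the commutant of the right action of $\sP$ on $u$. It contains $\sN$, and the inclusion is irreducible because $u$ is simple. Its Q-system is $u\bar u$, which belongs to $\cH$. So the inclusion has finite depth and index $|u|^2=p(1+(p-1)d)$, and $\sM$ is hyperfinite.

An intermediate subfactor is an $\sN$-$\sN$-subbimodule of $\sM$ that is itself a Q-system, and hence is a separable subalgebra of $u\bar u$. This gives an order embedding of the intermediate subfactor lattice into $\Sub(u\bar u)$. By Theorem~\ref{th.alg}, it remains to see that the $B_{h,j}$ and $\Gamma$ are in the image.

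Choose a unitary isomorphism $u\cong h\kappa\otimes_{\sP}\nu_j$. The commutant of the right action of $\sP$ on $h\kappa$ then acts on $u$ through the first tensor factor. It is an intermediate subfactor, and its Q-system is $B_{h,j}$. As for $\Gamma$, it is the sum of all invertible $\sN$-$\sN$-subbimodules of $\sM$. Taking adjoints sends a subbimodule to a copy of its dual, so the subalgebra $\Gamma$ is closed under adjoints. It is therefore an intermediate subfactor as well.
\end{proof}

Combining this with Theorem~\ref{th.exist} for $p=13$, $17$, $29$, $37$ and $41$ gives the values announced in the abstract.

\begin{corollary}\label{cor.values}
For $n=79$, $137$, $407$, $667$ and $821$, the lattice $M_n$ is the lattice of intermediate subfactors of an irreducible hyperfinite subfactor of finite index and finite depth.\qed
\end{corollary}

\begin{re}\label{re.new}
For every prime $p\ge13$ with $p\equiv1\pmod4$, the number $n=1+p(p-1)/2$ is odd and does not appear in \eqref{eq.list}. Indeed, $(q^t+1)/(q+1)$ is always odd, so the last family in \eqref{eq.list} consists of even numbers. Furthermore,
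\[
n-1=p\cdot\frac{p-1}2,\qquad n-2=(p-2)\cdot\frac{p+1}2.
\]
In each product both factors exceed $3$ and their greatest common divisor divides $3$. So neither $n-1$ nor $n-2$ is a prime power.
\end{re}

\begin{ex}
For $p=3$ we recover the subfactor of index $12+3\sqrt{13}$ that appears in \cite{GS}, and its lattice is $M_4$. For $p=5$ the lattice is $M_{11}$, which is also realized by finite groups. The first new odd case is $p=13$. Here the index is $1027+78\sqrt{173}$, and there are $79$ proper intermediate subfactors. One of them contains $\sN$ with index $13$, and the other $78$ contain $\sN$ with index $(15+\sqrt{173})/2$.
\end{ex}

By Theorems~\ref{th.exist} and~\ref{th.alg} and Remark~\ref{re.new}, infinitely many odd values of $n$ outside \eqref{eq.list} are realized by connected separable algebras in pseudo-unitary fusion categories. The unitarity expected in \cite{GSY} would turn all of these into subfactors, through Theorem~\ref{th.main}.

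\begin{thebibliography}{99}

\bibitem{BL} R. Baddeley and A. Lucchini, \emph{On representing finite lattices as intervals in subgroup lattices of finite groups}, J. Algebra 196 (1997), 1--100.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{EG} D. E. Evans and T. Gannon, \emph{The exoticness and realisability of twisted Haagerup--Izumi modular data}, arXiv:1006.1326.

\bibitem{Feit} W. Feit, \emph{An interval in the subgroup lattice of a finite group which is isomorphic to $M_7$}, Algebra Universalis 17 (1983), 220--221.

\bibitem{FRS} J. Fuchs, I. Runkel and C. Schweigert, \emph{TFT construction of RCFT correlators I: Partition functions}, Nuclear Phys. B 646 (2002), 353--497.

\bibitem{GSY} T. Gannon, A. Schopieray and H. Yadav, \emph{On Haagerup--Izumi fusion categories}, arXiv:2609.25185.

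\bibitem{GS} P. Grossman and N. Snyder, \emph{Quantum subgroups of the Haagerup fusion categories}, arXiv:1102.2631.

\bibitem{HY} T. Hayashi and S. Yamagami, \emph{Amenable tensor categories and their realizations as AFD bimodules}, J. Funct. Anal. 172 (2000), 19--75.

\bibitem{Hu} T.-C. Huang, \emph{Cyclic Haagerup--Izumi fusion categories at every odd order}, arXiv:2609.15986.

\bibitem{Iz1} M. Izumi, \emph{The structure of sectors associated with Longo--Rehren inclusions II. Examples}, Rev. Math. Phys. 13 (2001), 603--674.

\bibitem{Iz2} M. Izumi, \emph{The classification of $3^n$ subfactors and related fusion categories}, arXiv:1609.07604.

\bibitem{Luc} A. Lucchini, \emph{Representation of certain lattices as intervals in subgroup lattices}, J. Algebra 164 (1994), 85--90.

\bibitem{Mu} M. M\"uger, \emph{From subfactors to categories and topology I. Frobenius algebras in and Morita equivalence of tensor categories}, J. Pure Appl. Algebra 180 (2003), 81--157.

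\bibitem{NS} S.-H. Ng and P. Schauenburg, \emph{Higher Frobenius--Schur indicators for pivotal categories}, Contemp. Math. 441 (2007), 63--90.

\bibitem{OAI} OpenAI, \emph{A negative solution to the finite lattice representation problem}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Os} V. Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups 8 (2003), 177--206.

\bibitem{PP} P. P. P\'alfy and P. Pudl\'ak, \emph{Congruence lattices of finite algebras and intervals in subgroup lattices of finite groups}, Algebra Universalis 11 (1980), 22--27.

\bibitem{Wat} Y. Watatani, \emph{Lattices of intermediate subfactors}, J. Funct. Anal. 140 (1996), 312--334.

\bibitem{Xu} F. Xu, \emph{On representing some lattices as lattices of intermediate subfactors of finite index}, arXiv:math/0703248.

\end{thebibliography}

\end{document}
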